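\documentclass{amsart}
\usepackage{amssymb,amsmath,a4wide,enumerate,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Recovering irreducible representations from their exterior powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

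\begin{abstract}
Let $V$ and $W$ be non-isomorphic $n$-dimensional irreducible representations of a complex semisimple Lie algebra, and let $0<k\le n/2$. We show that $\wedge^kV\cong\wedge^kW$ in exactly three situations:
\begin{itemize}
\item $n=2k$ and $W$ is dual to $V$;
\item $k=2$ and $V,W$ are the two half-spin representations of $\mathfrak{so}_{2m}$, up to triality;
\item $k=3$ and $V,W$ are the two $27$-dimensional representations of $E_6$.
\end{itemize}
This answers a question of Rajan for irreducible representations. We deduce a description of the fibres of every exterior power map on strongly irreducible Galois representations and on the corresponding automorphic representations.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field, let $\rho,\rho':\Gal_K\to\GL_n(\overline\Q_\ell)$ be semisimple $\ell$-adic representations, and let $R$ be an algebraic representation of $\GL_n$. One would like to know how $\rho$ and $\rho'$ are related when
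\[
R\circ\rho\cong R\circ\rho'.
\]
This is the Galois counterpart of finding the fibres of the functorial transfer attached to $R$. Ramakrishnan \cite{Ram00} recovered a modular form, up to twist, from the squares of its Hecke eigenvalues. Rajan \cite{Raj05} studied the general problem through algebraic monodromy groups. He showed that a representation of a connected reductive group is determined by any one of its tensor or symmetric powers, and he treated the adjoint representation by his unique factorization theorem \cite{Raj04}. For exterior powers he pointed out that $V$ and $V^\vee$ have the same middle exterior power when the group is semisimple, and he asked how two representations with isomorphic $k$th exterior powers are related in general \cite[\S2.4]{Raj05}.

For a torus, this question is Moser's problem \cite{Mos57} of recovering $n$ numbers from their sums taken $k$ at a time. Selfridge--Straus \cite{SS58} proved that recovery is possible unless $(n,k)$ is a zero of one of a family of explicit expressions, now called Moser polynomials. For $k=2$ the exceptional values of $n$ are the powers of $2$. For each $k\geq3$ there are finitely many \cite{GFS62}, and for $k=3<n$ they are $6$, $27$ and $486$. The integer zeros of the Moser polynomials are not known in general, and Moser's problem is open; see the survey \cite{Fom19}. In this article we answer Rajan's question for irreducible representations, for all $n$ and $k$, without determining those zeros.

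\begin{theorem}\label{main}
Let $\g$ be a complex semisimple Lie algebra, let $V$ and $W$ be irreducible representations of $\g$ of dimension $n$, and let $0<k<n$. Then $\wedge^kV\cong\wedge^kW$ if and only if one of the following holds.
\begin{enumerate}[\normalfont(a)]
\item $W\cong V$.
\item $n=2k$ and $W\cong V^\vee$.
\item $k\in\{2,n-2\}$, and $V,W$ factor through a common quotient $\mathfrak{so}_{2m}$ with $m\ge4$. They are its two half-spin representations or, if $m=4$, any two of its three irreducible representations of dimension $8$.
\item $k\in\{3,24\}$, and $V,W$ factor through a common quotient of type $E_6$. They are its two irreducible representations of dimension $27$.
\end{enumerate}
\end{theorem}

The same list answers the question for irreducible representations of a connected reductive group, because the character of the connected centre is determined by its $k$th power. Irreducibility matters: the spin representation of $\mathfrak{so}_7$ has the same exterior square as $\C^7\oplus\C$. We make no claim about reducible representations. Theorem~\ref{main} may be compared with the theorem of Larsen--Pink \cite[Theorem 4]{LP90}, which recovers an irreducible representation from its formal character up to a short list of exceptions.

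An $\ell$-adic representation is \emph{strongly irreducible} if its restriction to every open subgroup is irreducible. Denote by $\bH$ the algebraic monodromy group of $\rho\oplus\rho'$, that is, the Zariski closure of its image, and by $\bH^{\der}$ the derived group of the identity component.

\begin{theorem}\label{galois}
Let $\rho,\rho':\Gal_K\to\GL_n(\overline\Q_\ell)$ be strongly irreducible, and suppose that $\wedge^k\rho\cong\wedge^k\rho'$ for some $0<k<n$. Then one of the following holds.
\begin{enumerate}[\normalfont(i)]
\item $\rho'\cong\rho\otimes\chi$ for a character $\chi$ of finite order.
\item $\rho'\cong\rho^\vee\otimes\chi$ for a character $\chi$, and either $n=2k$ or the two representations of $\operatorname{Lie}\bH^{\der}$ are as in Theorem~\ref{main}{\normalfont(d)}.
\item The two representations of $\operatorname{Lie}\bH^{\der}$ are as in Theorem~\ref{main}{\normalfont(c)}.
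\end{enumerate}
\end{theorem}

Suppose now that $K$ is totally real or CM. A regular algebraic cuspidal automorphic representation $\pi$ of $\GL_n(\A_K)$ and an isomorphism $\iota:\overline\Q_\ell\to\C$ determine a semisimple representation $\rho_{\pi,\iota}$ of $\Gal_K$ \cite{HLTT16},\cite{Sch15}. Write $t_v(\pi)$ for the Satake parameter at an unramified place $v$.

\begin{corollary}\label{auto}
Let $\pi$ and $\pi'$ be regular algebraic cuspidal automorphic representations of $\GL_n(\A_K)$, and let $0<k<n$. Assume that
\begin{enumerate}[\normalfont(a)]
\item $\tr\wedge^kt_v(\pi)=\tr\wedge^kt_v(\pi')$ for all $v$ in a set of density one;
\item $\rho_{\pi,\iota}$ and $\rho_{\pi',\iota}$ are strongly irreducible for one pair $(\ell,\iota)$.
\end{enumerate}
Then $\pi'$ is a twist of $\pi$ by a character of finite order, or Theorem~\ref{galois}{\normalfont(ii)} holds and $\pi'$ is a twist of $\pi^\vee$, or Theorem~\ref{galois}{\normalfont(iii)} holds.
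\end{corollary}

\begin{remark}
The $E_6$ exception occurs in arithmetic. Compatible systems with Zariski dense image in $E_6\subset\GL_{27}$ are constructed in \cite{BCE+19}. A member $\rho$ of such a system satisfies $\wedge^3\rho\cong\wedge^3\rho^\vee$, although $\rho^\vee$ is not a twist of $\rho$.
\end{remark}

Section~\ref{prelim} collects facts about characters, Casimir eigenvalues and Moser polynomials. Section~\ref{middle} treats the case $n=2k$, and Section~\ref{proofmain} completes the proof of Theorem~\ref{main}. The idea there is as follows. If the Taylor series of the two characters first differ in degree $j$, then the $j$th Moser polynomial vanishes. The differential equation satisfied by irreducible characters gives a second relation, in degree $j+2$. An inequality for the zeros of Eulerian polynomials shows that the two relations are compatible only if $\g$ is simple and the Casimir eigenvalue is small. Section~\ref{proofgalois} proves Theorem~\ref{galois} and Corollary~\ref{auto}.

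\section{Preliminaries}\label{prelim}

\subsection{Casimir eigenvalues}\label{casimir}

Let $\g$ be simple of dimension $d$, with Killing form $B$, dual Coxeter number $h^\vee$, highest root $\tilde\alpha$, and half-sum of positive roots $\rho_\g$. We use the root data and coordinates of \cite{Bou68}. Normalize the inner product on weights by $(\tilde\alpha,\tilde\alpha)=2$. For a dominant weight $\mu$, put
\[
Q(\mu)=(\mu,\mu+2\rho_\g),\qquad C(\mu)=\frac{Q(\mu)}{2h^\vee},\qquad \lev(\mu)=(\mu,\tilde\alpha).
\]
The Casimir element of $B$ acts by $C(\mu)$ on the irreducible representation of highest weight $\mu$. For dominant $\mu$ and $\nu$,
\begin{equation}\label{superadd}
Q(\mu+\nu)=Q(\mu)+Q(\nu)+2(\mu,\nu)\ge Q(\mu)+Q(\nu).
\end{equation}
The positive roots not orthogonal to $\tilde\alpha$ add up to $(h^\vee-1)\tilde\alpha$. Hence $Q(\mu)\ge\lev(\mu)^2/2+(h^\vee-1)\lev(\mu)$, and so
\begin{equation}\label{level}
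C(\mu)\ge\lev(\mu)/2\qquad\text{if }\lev(\mu)\ge2.
\end{equation}

The \emph{fundamental degrees} of $\g$ are the degrees of its basic invariant polynomials. The largest is the Coxeter number $h$. A nontrivial irreducible representation has dimension at least $h$. Its dimension is at least $h+2$ unless it is the standard representation of $\mathfrak{sl}_m$ or its dual, the standard representation of $\mathfrak{sp}_{2m}$ or $\mathfrak{so}_{2m+1}$, or the $7$-dimensional representation of $G_2$.

\subsection{Characters near the identity}

Let $\g$ be semisimple. For a representation $V$ and $X\in\g$, write
\[
\chi_V(X)=\tr(e^X\mid V)=\sum_{i\ge0}c_i(V)(X),\qquad c_i(V)(X)=\frac{\tr(X^i\mid V)}{i!}.
\]
Then $c_1(V)=0$. If $\g$ is simple and $V$ is irreducible of highest weight $\mu$, then
\begin{equation}\label{c2}
c_2(V)(X)=\frac{C(\mu)\dim V}{2d}\,B(X,X).
\end{equation}
Let $U$ be the compact form of the adjoint group, with its Haar probability measure, and put
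\[
J(X)=\det\Big(\frac{\sinh(\ad X/2)}{\ad X/2}\Big)^{1/2}=1+\frac{B(X,X)}{48}+\cdots.
\]

\begin{theorem}[Harish-Chandra \cite{HC57}, Kirillov \cite{Kir68}]\label{kirillov}
Let $V$ be irreducible of highest weight $\mu$, and regard $\Lambda=\mu+\rho_\g$ as a linear form on $\g$ vanishing on the root spaces. For $X$ near $0$,
\[
\Phi_V(X):=\frac{J(X)\chi_V(X)}{\dim V}=\int_Ue^{\Lambda(\Ad(u)X)}\,du.
\]
\end{theorem}

Thus $\partial(P)\Phi_V=P(\Lambda)\Phi_V$ for each invariant polynomial $P$ on $\g^*$, where $\partial(P)$ is the associated differential operator with constant coefficients. In particular, $\Phi_V$ is an eigenfunction of the Laplacian $\Delta$ of the Killing form of any simple ideal. The eigenvalue is $C+d/24$, where $C$ and $d$ refer to that ideal.

\begin{lemma}\label{lowest}
Let $\g$ be simple, and let $V,W$ be irreducible with highest weights $\mu\ne\mu'$. Put $\Lambda=\mu+\rho_\g$ and $\Lambda'=\mu'+\rho_\g$. Write
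\[
\frac{\chi_V}{\dim V}-\frac{\chi_W}{\dim W}=E_j+E_{j+1}+\cdots
\]
with $E_i$ homogeneous of degree $i$ and $E_j\neq0$.
\begin{enumerate}[\normalfont(i)]
\item The integer $j$ is the least degree of an invariant polynomial that separates $\Lambda$ from $\Lambda'$. In particular, it is a fundamental degree.
\item If $\g=\mathfrak{sl}_m$ and $\varpi=\operatorname{diag}(1,0,\dots,0)-\frac1m$, then $E_j(\varpi)\ne0$.
\item If $C(\mu)=C(\mu')=C$, then $\Delta E_j=0$ and $\Delta E_{j+2}=(C-j/12)E_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lowest term of $\Phi_V-\Phi_W$ is also $E_j$. The degree $i$ term of $\Phi_V$ depends on $\Lambda$ as an invariant polynomial of degree $i$. Conversely it determines $P(\Lambda)=\partial(P)\Phi_V(0)$ for each homogeneous invariant $P$ of degree $i$. This proves (i).

In (ii), the diagonal of $\Ad(u)\varpi+\frac1m$ is uniformly distributed on the standard simplex. Therefore
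\[
\Phi_V(s\varpi)=\sum_{i\ge0}\frac{(m-1)!}{(i+m-1)!}\,h_i(\Lambda)s^i,
\]
where $h_i$ is the complete symmetric polynomial. The $h_i$ generate the invariants, so (ii) follows from (i).

In (iii), the function $\Phi_V-\Phi_W$ has $\Delta$-eigenvalue $C+d/24$. Its terms of degrees $j$ and $j+2$ are $E_j$ and $E_{j+2}+B(X,X)E_j/48$. Hence $\Delta E_j=0$, which gives
\begin{equation}\label{radial}
\Delta\big(B(X,X)E_j\big)=(2d+4j)E_j.
\end{equation}
It follows that $\Delta E_{j+2}=\big(C+d/24-(2d+4j)/48\big)E_j$.
\end{proof}

\subsection{Moser polynomials}\label{moser}

Fix $0<k<n$. For a power series $f(t)$, let $\br f$ be the coefficient of $t^k$ in $(1+t)^nf(t)$. Put
\[
y=\frac{t-1}{t+1},\qquad\partial=t\frac d{dt}=\frac{1-y^2}2\frac d{dy},\qquad
\kappa_j=\partial^j\log(1+t)=\sum_{i\ge1}(-1)^{i-1}i^{j-1}t^i.
\]
We have $\kappa_2=(1-y^2)/4$. By induction and Rolle's theorem,
\[
\kappa_j=(1-y^2)P_j(y)\qquad(j\ge2),
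\]
where $P_j$ is a polynomial of degree $j-2$ and parity $j$ whose zeros are simple and lie in $(-1,1)$. Up to a change of variable, the $P_j$ are the Eulerian polynomials. The numbers $\br{\kappa_j}$ are the values of the Moser polynomials. Expanding $\det(1+te^X\mid V)$ for a representation $V$ of dimension $n$ gives
\begin{equation}\label{gen}
\chi_{\wedge^kV}=\Big\langle\exp\sum_{i\ge2}\kappa_i\,c_i(V)\Big\rangle.
\end{equation}

Suppose that $V\not\cong W$ are irreducible of dimension $n$ and that $\wedge^kV\cong\wedge^kW$. Put $D_i=c_i(V)-c_i(W)$, and let $j$ be the least index with $D_j\ne0$. As in \cite{SS58}, comparing the terms of degree $j$ in \eqref{gen} gives
\begin{equation}\label{first}
\br{\kappa_j}=0.
\end{equation}
Since $\br{\kappa_2}=\binom{n-2}{k-1}\ne0$, we have $j\ge3$. The terms of degree $j+2$ then give
\begin{equation}\label{second}
\br{\kappa_{j+2}}D_{j+2}+\br{\kappa_2\kappa_j}\,c_2(V)D_j=0.
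\end{equation}

Decompose $\g=\bigoplus_a\g_a$ into simple ideals, and write $V=\bigotimes V_a$ and $W=\bigotimes W_a$. The normalized character $\chi_V/n$ is the product of those of the $V_a$, and likewise for $W$. Since $D_2=0$, formula \eqref{c2} shows that $V_a$ and $W_a$ have the same Casimir eigenvalue. So $V$ and $W$ have the same kernel, and \emph{we assume that both are faithful}. The product formula also shows that
\[
D_j=\sum_aD_{j,a},
\]
where $D_{j,a}$ is the restriction of $D_j$ to $\g_a$. Each nonzero $D_{j,a}$ is $n$ times the polynomial $E_j$ of Lemma~\ref{lowest} for the pair $V_a,W_a$.

\subsection{Descartes' rule}\label{descartes}

We need two consequences of the rule of signs \cite[Part V, Chapter 1]{PS76}. First, a nonzero real exponential sum $\sum b_ie^{a_is}$ with $a_1<a_2<\cdots$ vanishes at $s=0$ to an order no larger than the number of sign changes of $(b_i)$. Second, suppose that the maximal runs of zero coefficients between the lowest and highest terms of a real polynomial have lengths $z_1,z_2,\dots$. Then the polynomial has at least $\sum2\lfloor z_i/2\rfloor$ non-real zeros (de Gua's rule).

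\section{The middle exterior power}\label{middle}

In this section we prove the necessity in Theorem~\ref{main} when $n=2k$ (Proposition~\ref{half}). Here the Moser polynomials of odd index vanish, so we look at the first term of even degree that distinguishes $V$ from $W$.

\subsection{Invariants of odd degree}

\begin{lemma}\label{gradient}
Let $\g$ be simple. Let $E$ and $E'$ be the lowest terms in Lemma~\ref{lowest} for two pairs of representations, each pair having equal Casimir eigenvalues. If $E$ and $E'$ have odd degree, then $B(\nabla E,\nabla E')\ne0$.
\end{lemma}

\begin{proof}
Odd fundamental degrees occur only in type $A$, in type $D_m$ with $m$ odd (degree $m$), and in type $E_6$ (degrees $5$ and $9$).

In type $A$, the gradient of an invariant at $\varpi$ is fixed by the centralizer of $\varpi$, so it is a multiple of $\varpi$. For $E$ and $E'$ the multiples are nonzero, by Lemma~\ref{lowest}(ii) and Euler's identity. The claim follows since $B(\varpi,\varpi)\neq0$.

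In the other types, the invariants of each listed degree form a line modulo multiples of $B(X,X)$. So the harmonic invariants of that degree also form a line, spanned by a basic invariant that is real on the real span of the coroots. Both $E$ and $E'$ are harmonic by Lemma~\ref{lowest}(iii). If their degrees agree, they are proportional and the claim follows from positivity of $B$ on that span.

There remains $E_6$ with degrees $5$ and $9$. Let $v$ be an eigenvector of a Coxeter element with eigenvalue $\zeta=e^{2\pi\sqrt{-1}/12}$. It is regular \cite[Chapter V, \S6]{Bou68}, so the gradients at $v$ of the basic invariants form a basis of the Cartan subalgebra. They are eigenvectors with eigenvalues $\zeta^i$ for $i=1,4,5,7,8,11$. The form $B$ is invariant and nondegenerate, so it pairs the eigenvectors for $\zeta^4$ and $\zeta^8$ nontrivially.
\end{proof}

\subsection{The first even term}

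\begin{proposition}\label{half}
If $V$ and $W$ are irreducible of dimension $n=2k$ and $\wedge^kV\cong\wedge^kW$, then $W\cong V$ or $W\cong V^\vee$.
\end{proposition}

\begin{proof}
Put $t=e^{\sqrt{-1}\phi}$. For a polynomial $f$ in $y$ of degree at most $n$,
\[
\br f=\frac1{2\pi}\int_{-\pi}^\pi\Big(2\cos\frac\phi2\Big)^nf\,d\phi.
\]
Let $\tau_i=-(d/d\phi)^i\log\cos(\phi/2)$, so that $\kappa_i=-(-\sqrt{-1})^i\tau_i$ for $i\ge2$. The classical formula
\[
\tau_1=\frac12\tan\frac\phi2=\int_0^\infty\frac{\sinh\phi x}{\sinh\pi x}\,dx
\]
shows that $\tau_i>0$ for even $i$, and that
\begin{equation}\label{moments}
\tau_i=\int_0^\infty x^{i-1}\frac{\sinh\phi x}{\sinh\pi x}\,dx\qquad\text{for odd }i.
\end{equation}
In particular $\br{\kappa_i}\ne0$ for even $i$ with $2\le i\le n$.

Suppose that $W$ is isomorphic to neither $V$ nor $V^\vee$. Since $\wedge^kW^\vee\cong\wedge^kW$, the discussion of \S\ref{moser} applies to both $(V,W)$ and $(V,W^\vee)$. Write $D_i,j$ for the data of the first pair and $D'_i,j'$ for those of the second. Newton's identities give $j,j'\le n$, so $j$ and $j'$ are odd by \eqref{first}. Put $e=j+j'$.

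We check that $e\le n$. If $\g$ is not simple, then $n$ is at least twice each Coxeter number. In types $D_m$ and $E_6$, we have $n\ge2m=e$ and $n\ge27>e$ respectively. For $\mathfrak{sl}_m$, an irreducible representation of dimension less than $2m$ is determined up to duality by its dimension, so $n\ge2m\ge e$.

Split the exponent in \eqref{gen} into its parts $S_V^+$ and $S_V^-$ of even and odd degree in $X$. Taking even parts gives
\[
\br{e^{S_V^+}\cosh S_V^-}=\br{e^{S_W^+}\cosh S_W^-}.
\]
The difference
\[
\cosh S_V^--\cosh S_W^-=2\sinh\frac{S_V^--S_W^-}2\,\sinh\frac{S_V^-+S_W^-}2
\]
has lowest term $\frac12\kappa_j\kappa_{j'}D_jD'_{j'}$. By induction, $D_i=0$ for all even $i<e$, and
\begin{equation}\label{gamma}
D_e=\frac\gamma{2n}D_jD'_{j'},\qquad
\gamma=\frac{n\br{\tau_j\tau_{j'}}}{\br{\tau_e}}=\frac{\br{\tau_j\tau_{j'}}}{\br{\tau_1\tau_{e-1}}}.
\end{equation}
The last equality is an integration by parts. Apply Chebyshev's integral inequality in \eqref{moments} to the increasing functions $x^{j-1}$ and $x^{j'-1}$. It gives $0<\tau_j\tau_{j'}<\tau_1\tau_{e-1}$ for $\phi\ne0$. Hence $0<\gamma<1$.

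Let $\Delta_a$ be the Laplacian of $\g_a$. The even part of $\Phi_V-\Phi_W$ is an eigenfunction of $\Delta_a$ with lowest term $D_e/n$, so $\Delta_aD_e=0$. By \eqref{gamma} and Lemma~\ref{lowest}(iii), this says that $B(\nabla D_{j,a},\nabla D'_{j',a})=0$. Lemma~\ref{gradient} shows that one of $D_{j,a}$ and $D'_{j',a}$ vanishes, for each $a$. We can therefore choose $a\ne b$ with
\[
D_{j,a}\ne0,\qquad D'_{j',b}\ne0,\qquad D'_{j',a}=D_{j,b}=0.
\]

Let $u_i,u'_i,v_i,v'_i$ be the terms of degree $i$ in the normalized characters of $V_a,W_a,V_b,W_b$. The component of $D_e$ of bidegree $(j,j')$ on $\g_a\oplus\g_b$ is
\[
n(u_jv_{j'}-u'_jv'_{j'})=\frac n2(u_j-u'_j)(v_{j'}+v'_{j'})+\frac n2(u_j+u'_j)(v_{j'}-v'_{j'}).
\]
The last summand vanishes, because $u_j+u'_j=0$ if $j\le j'$ and $v_{j'}-v'_{j'}=0$ if $j'\le j$. So this component equals $D_{j,a}D'_{j',b}/2n$. Comparing with \eqref{gamma} gives $\gamma=1$, a contradiction.
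\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofmain}

The conditions in Theorem~\ref{main} are sufficient. Since $\wedge^{n-k}V\cong(\wedge^kV)^\vee$, case (b) is clear and we may assume $k\le n/2$ throughout. For (c), the half-spin characters satisfy $\chi_+\pm\chi_-=\prod_i(e^{x_i/2}\pm e^{-x_i/2})$. Hence $\chi_+(X)^2-\chi_-(X)^2=\chi_+(2X)-\chi_-(2X)$, which says that the exterior squares agree. Triality gives the other pairs for $m=4$. For (d), the exterior cube is the self-dual fundamental representation of dimension $2925=\binom{27}3$.

For necessity, Proposition~\ref{half} allows us to assume that $2\le k<n/2$ and $V\not\cong W$. We keep the notation of \S\ref{moser}. The proof has two steps. We first deduce the theorem from a statement about the numbers $\br{\kappa_j}$, and then prove that statement.

\subsection{Reduction to Proposition~\ref{key}}

Define
\[
r_4=2,\qquad r_5=\frac94,\qquad r_j=\max\Big(\frac{12}5,\ 3-8\Big(\frac34\Big)^{j-1}\Big)\quad(j\ge6).
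\]

\begin{proposition}\label{key}
Let $j\ge4$, $n\ge j+2$ and $2\le k<n/2$. Suppose that a real number $\theta$ satisfies
\[
\br{\kappa_j}=0,\qquad\theta\br{\kappa_{j+2}}+n\br{\kappa_2\kappa_j}=0.
\]
Then $\theta<1/r_j$.
\end{proposition}

We assume Proposition~\ref{key} for the rest of this subsection.

\begin{lemma}\label{bound}
The Lie algebra $\g$ is simple, $j\ge4$, and the common Casimir eigenvalue $C$ of $V$ and $W$ satisfies
\begin{equation}\label{theta}
\frac{1-j/(12C)}{1+2j/d}<\frac1{r_j}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\br{\kappa_3}=\binom{n-3}{k-1}-\binom{n-3}{k-2}\ne0$, so $j\ge4$. Moreover $j$ is at most the Coxeter number of some simple ideal. If $n<j+2$, then \S\ref{casimir} forces $V$ and $W$ to be the standard representation of $\mathfrak{sl}_n$ and its dual, for which $j=3$. Hence $n\ge j+2$.

Choose $a$ with $D_{j,a}\neq0$, and suppose that there is a second simple ideal $\g_b$. The component of $D_{j+2}$ of bidegree $(j,2)$ on $\g_a\oplus\g_b$ is $D_{j,a}\cdot c_2(V)|_{\g_b}/n$. It is nonzero, and the same component of $c_2(V)D_j$ is $n$ times as large. By \eqref{first} and \eqref{second}, the hypotheses of Proposition~\ref{key} hold with $\theta=1$. This is impossible, so $\g$ is simple.

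Now apply $\Delta$ to \eqref{second}. By Lemma~\ref{lowest}(iii), \eqref{c2} and \eqref{radial},
\[
(C-j/12)\br{\kappa_{j+2}}+nC(1+2j/d)\br{\kappa_2\kappa_j}=0.
\]
Proposition~\ref{key} gives \eqref{theta}.
\end{proof}

Since $r_j>29/10$ for $j\ge18$, inequality \eqref{theta} implies
\begin{equation}\label{explicit}
\frac1C>
\begin{cases}
3/2-12/d&\text{if }j=4,\\
4/3-32/(3d)&\text{if }j=5,\\
7/j-10/d&\text{if }j\ge6,\\
228/(29j)-240/(29d)&\text{if }j\ge18.
\end{cases}
\end{equation}

\begin{lemma}\label{list}
The triple $(\g,V,W)$ is one of those in Theorem~\ref{main}{\normalfont(c)} or {\normalfont(d)}.
\end{lemma}

\begin{proof}
Let $\mu\ne\mu'$ be the highest weights, and put $L=\max(\lev(\mu),\lev(\mu'))$. Recall that $j$ is a fundamental degree.

\emph{Step 1: exceptional and small algebras.} In the table below, $Q(\mu)=Q(\mu')<Q_0$ by \eqref{explicit}. The last column lists $Q(\nu)$ for all nonzero dominant weights $\nu$ with $Q(\nu)<Q_0$, with one entry for each weight up to duality. It is computed from \eqref{superadd} and the inner products of the fundamental weights.
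\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c|l}
$\g$&$j$&$d$&$h^\vee$&$Q_0$&values of $Q$\\\hline
$C_2$&$4$&$10$&$3$&$20$&$\frac52,4,6,\frac{15}2,10,\frac{21}2,12,\frac{29}2,16,\frac{35}2,18$\\
$A_3$&$4$&$15$&$4$&$12$&$\frac{15}4,5,8,9,\frac{39}4$\\
$B_3$&$4$&$21$&$5$&$11$&$\frac{21}4,6,10$\\
$C_3$&$4$&$21$&$4$&$9$&$\frac72,6,\frac{15}2,8$\\
$A_4$&$5$&$24$&$5$&$12$&$\frac{24}5,\frac{36}5,10,\frac{56}5$\\
$G_2$&any&$14$&$4$&$18$&$4,8,\frac{28}3,14,16$\\
$F_4$&any&$52$&$9$&$47$&$12,18,24,26,32,36,39,40,42,46$\\
$E_6$&any&$78$&$12$&$53$&$\frac{52}3,24,\frac{100}3,36,\frac{112}3,\frac{130}3,48,52$\\
$E_7$&any&$133$&$18$&$97$&$\frac{57}2,36,\frac{105}2,56,60,\frac{133}2,72,76,\frac{165}2,84,\frac{177}2,\frac{185}2,\frac{189}2,96$\\
$E_8$&any&$248$&$30$&$263$&$60,96,120,124,144,160,180,186,192,196,$\\
&&&&&$200,210,224,228,240,248,250,252,256$
\end{tabular}
\end{center}
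No row contains a repetition. So in these cases $W\cong V^\vee$ and $j$ is odd, which leaves $A_4$ and $E_6$.

For $A_4$, up to duality $V$ is $\C^5$, $\wedge^2\C^5$ or $\operatorname{Sym}^2\C^5$. Then $c_3(V)$ is $1$, $1$ or $9$ times $c_3(\C^5)$, so $j=3$, a contradiction.

For $E_6$ we have $j\in\{5,9\}$, and \eqref{explicit} gives $Q(\mu)<37$. So $V$ is $M$ or $\wedge^2M$, with $M$ irreducible of dimension $27$. A central element of a Levi subalgebra of type $D_5$ acts on $M$ with eigenvalues $4,1,-2$ of multiplicities $1,16,10$. Thus $c_5(M)\ne0$, and $c_5(\wedge^2M)=11c_5(M)\ne0$. Hence $j=5$. Now \eqref{explicit} gives $Q(\mu)<21$, so $V=M$.

\emph{Step 2: two bounds for classical algebras.} Let $\g=\mathfrak{sl}_m$. The element $\varpi$ has $\lev(\mu)+1$ distinct eigenvalues on $V$, and similarly on $W$. By Lemma~\ref{lowest}(ii), $(\chi_V-\chi_W)(s\varpi)$ is a nonzero exponential sum with at most $2L+2$ terms. By \S\ref{descartes},
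\begin{equation}\label{typeA}
j\le2L+1.
\end{equation}

Let $\g$ be of type $B_m$, $C_m$ or $D_m$, and write $\Lambda,\Lambda'$ in the usual coordinates. There are three possibilities.
\begin{enumerate}[\normalfont(1)]
\item $\Lambda-\Lambda'\in\Z^m$, and the sets $\{|\Lambda_i|\}$ and $\{|\Lambda'_i|\}$ differ.
\item $\g=\mathfrak{so}_N$, and exactly one of $\mu,\mu'$ has integer coordinates.
\item $\g=\mathfrak{so}_{2m}$, and $\mu,\mu'$ differ only in the sign of the last coordinate.
\end{enumerate}
In case (1), consider the numbers in $\Lambda_1+\Z$ between $0$ and $\max(\Lambda_1,\Lambda'_1)$, omitting $0$ in types $B$ and $C$. The complements of the two sets among these numbers are distinct, and each has $\lfloor\max(\mu_1,\mu'_1)\rfloor\le L$ elements. So they are separated by an even power sum of degree at most $2L$. The same power sum separates $\Lambda$ from $\Lambda'$, and Lemma~\ref{lowest}(i) gives
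\begin{equation}\label{typeBCD}
j\le2L\qquad\text{in case (1)}.
\end{equation}

\emph{Step 3: classical algebras with $j\in\{4,5\}$.} Outside the table, $d\ge24$ if $j=4$ and $d\ge35$ if $j=5$. So $C<1$ by \eqref{explicit}, and $L=1$ by \eqref{level}. Types $A$ and $C$ are excluded by \eqref{typeA} and \eqref{typeBCD}. The representations of $\mathfrak{so}_N$ of level one are the standard and the spin or half-spin representations. Since $\dim V=\dim W$, we obtain the pairs in Theorem~\ref{main}(c).

\emph{Step 4: classical algebras with $j\ge6$.} In type $A$, we have $d\ge j^2-1$, and $C\ge(j-1)/4$ by \eqref{typeA} and \eqref{level}. Then \eqref{explicit} gives $3j^2-14j-7<0$, which is false.

In case (1), we have $d\ge j(j+1)/2$, and $C\ge j/4$ by \eqref{typeBCD} and \eqref{level}. Then \eqref{explicit} gives $3(j+1)<20$, which is false.

In cases (2) and (3), let $\sigma$ denote the highest weight of a spin or half-spin representation of $\g=\mathfrak{so}_N$. Then
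\[
C(\sigma)=\frac{N(N-1)}{16(N-2)}>\frac{N+1}{16}.
\]

In case (2), Lemma~\ref{lowest}(i) gives $\sum(2\Lambda_i)^4=\sum(2\Lambda'_i)^4$. Modulo $16$, one side is $m$ and the other is $0$. So $N\ge32$. We may assume that $\mu'=\sigma+\nu$, where $\nu$ is dominant with integer coordinates. Restrict $\chi_V-\chi_W$ to the first coordinate axis. The result is an exponential sum with exactly $2\nu_1+2$ negative coefficients, so $j\le4\nu_1+4$ by \S\ref{descartes}. Also $C(\nu)\ge\nu_1/2$ and $j<N$. By \eqref{superadd},
\[
C>\frac{N+1}{16}+\frac{j-4}8\ge\frac N{24}+\frac j8>\frac j6.
\]
But \eqref{explicit} gives $j/C>7-20/N>6$, a contradiction.

In case (3), the Pfaffian is the only basic invariant in the usual system that separates $\Lambda$ from $\Lambda'$, so $j=m$. Write $\mu=\sigma+\nu$ with $\nu$ dominant, and suppose that $\nu\neq0$. Then $C(\nu)>1/2$, so $C>(2m+9)/16$. Substituting in \eqref{theta} gives
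\[
r_m<\frac{3(2m+9)(2m+1)}{(2m+27)(2m-1)}<3-\frac{39}{2m+27}.
\]
For $m\le19$ this contradicts $r_m\ge12/5$. For $m\ge20$ it contradicts $r_m\ge3-8(3/4)^{m-1}$. Hence $\nu=0$, and $V,W$ are the half-spin representations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Proposition~\ref{key}]
By Lemma~\ref{list}, it remains to determine $k$.

For $E_6$ we have $n=27$ and $j=5$. Since $\kappa_5=(1-t)\big(t(1+t)^{-3}-12t^2(1+t)^{-5}\big)$ and $n\ne2k$, equation \eqref{first} reads $(n-3)(n-4)=12(k-1)(n-k-1)$. Thus $k=3$.

For $\mathfrak{so}_{2m}$, triality allows us to assume that $V$ and $W$ are the half-spin representations. Let $T^\pm$ be the half-spin representations of $\mathfrak{so}_{2m-2}$. They have dimension $2^s=n/2$, where $s=m-2$. Restricting to $\mathfrak{so}_2\oplus\mathfrak{so}_{2m-2}$ gives
\begin{equation}\label{branch}
\wedge^aT^+\otimes\wedge^{k-a}T^-\cong\wedge^aT^-\otimes\wedge^{k-a}T^+\qquad(0\le a\le k).
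\end{equation}
Index a weight of $T^\pm$ by the set $I\subset\{1,\dots,s\}$ of its negative coordinates among the first $s$. Its last coordinate is $\pm(-1)^{|I|}/2$. Choose a generic linear form $\xi$ in the first $s$ coordinates, close to their sum. List the subsets as $I_1,I_2,\dots$ in decreasing order of $\xi$. Their sizes are then nondecreasing.

Put $\varepsilon_i=(-1)^{|I_i|}$ and $\eta(a)=\varepsilon_1+\dots+\varepsilon_a$. The form $\xi$ is maximal on a unique weight of $\wedge^aT^\pm$, whose last coordinate is $\pm\eta(a)/2$. So \eqref{branch} gives $\eta(a)=\eta(k-a)$, whence $\varepsilon_a=-\varepsilon_{k+1-a}$. Therefore $\varepsilon_1,\dots,\varepsilon_k$ consists of an even number of constant runs, and the list of their lengths is a palindrome. This list must be
\[
1,\ \binom s1,\ \dots,\ \binom s{i-1},\ 1
\]
with $i$ odd. If $i\ge3$, then $\binom s{i-1}=s$ forces $i=s$ and $k=2^s=n/2$, which was excluded. So $i=1$ and $k=2$.
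\end{proof}

\subsection{Proof of Proposition~\ref{key}}

For a nonzero root $a$ of $P_j$, put
\[
R_j(a)=-\frac{\kappa_{j+2}}{y\,\kappa_{j+1}}\bigg|_{y=a}=3-\frac{(1-a^2)P_j''(a)}{2aP_j'(a)}.
\]
Note that $R_j(-a)=R_j(a)$. For real $r$, the function $(\kappa_{j+2}+ry\kappa_{j+1})/\kappa_j$ is even in $y$ and has no pole at $y=0,\pm1$. Write it as $\Psi_r(x)$ with $x=y^2$. Comparing leading terms, and computing residues with $\partial x=y(1-y^2)$, we find
\begin{equation}\label{partial}
\Psi_r(x)=\frac{j(j+1-2r)}4\,x+\text{constant}-\sum_a\frac{(R_j(a)-r)\,a^2(1-a^2)}{x-a^2}.
\end{equation}
Here and below, sums over $a$ run through the positive roots of $P_j$.

\begin{lemma}\label{euler}
If $j\ge4$, then $R_j(a)\ge r_j$ for every nonzero root $a$ of $P_j$.
\end{lemma}

\begin{proof}
Up to scalars,
\[
P_4=3y^2-1,\qquad P_5=3y^3-2y,\qquad P_6=15y^4-15y^2+2.
\]
Hence $R_4=2$ and $R_5=9/4$. The values of $R_6$, at $a^2=\frac12\pm\frac{\sqrt{105}}{30}$, are $2.44\ldots$ and $2.80\ldots$.

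Let $b$ be a positive root of $P_{j+1}$, and let $N_b$ be the value of $-\kappa_{j+2}/\kappa_j$ at $b$. We have
\[
\frac{2y}{1-y^2}\cdot\frac{\kappa_{j+1}}{\kappa_j}=j+\frac2{y^2-1}+\sum_a\frac{2a^2}{y^2-a^2}.
\]
Differentiating at $y=b$ gives
\[
N_b=1+\sum_ap_a,\qquad p_a=\frac{a^2(1-b^2)^2}{(b^2-a^2)^2}.
\]
Applying $\partial$ to the definition of $\Psi_r$ at $y=b$ gives
\begin{equation}\label{step}
(R_{j+1}(b)-r)N_b=(1-b^2)\,\Psi_r'(b^2).
\end{equation}
If $2r<j+1$ and all $R_j(a)\ge r$, the right side is positive by \eqref{partial}. By induction, $R_j(a)\ge12/5$ for all $j\ge6$.

It remains to prove that $R_j(a)\ge3-\delta_j$, where $\delta_j=\min(1,8(3/4)^{j-1})$. For $j\le8$ we have $\delta_j=1$, so this is known.

First let $j\ge9$ and let $a$ be the largest root of $P_j$. Then $y=-a$ corresponds to the smallest positive zero $t_0$ of $\kappa_j=\sum(-1)^{i-1}A_i$, where $A_i=i^{j-1}t^i$. For $0<t\le2^{2-j}$ and $i\ge2$, we have
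\[
A_{i+1}/A_i\le2(3/4)^{j-1}=\delta_j/4\le1/4.
\]
At $t=2^{2-j}$ we have $A_2=2A_1$, so $\kappa_j\le A_1-A_2+A_3<0$. Thus $t_0<2^{2-j}$. Put $r=3-\delta_j$. At $t_0$,
\[
\kappa_{j+2}-r\kappa_{j+1}=\sum_{i\ge2}(-1)^{i-1}(i-1)(i+1-r)A_i\le-\delta_jA_2+2(1+\delta_j)A_3\le0,
\]
because the terms decrease in absolute value from $i=3$ on. Since $\kappa_{j+1}<0$ at $t_0$, it follows that $R_j(a)\ge r/a>r$.

We treat the other roots by induction on $j$. As $\Psi_1(1)=0$, formula \eqref{partial} gives
\[
\frac{\Psi_1(x)}{1-x}=\text{constant}-\sum_a\frac{(R_j(a)-1)a^2}{x-a^2}.
\]
Differentiate at $x=b^2$, and use $\Psi_1(b^2)=-N_b$ and \eqref{step} with $r=1$. The result is
\[
R_{j+1}(b)=2+\frac{\sum_a(R_j(a)-1)p_a}{1+\sum_ap_a}.
\]
If $b$ is not the largest root of $P_{j+1}$, then by interlacing some root $a$ of $P_j$ lies in $(b,1)$, and for this root $p_a>1$. Hence
\[
R_{j+1}(b)\ge2+\frac{2-\delta_j}2=3-\frac{\delta_j}2\ge3-\delta_{j+1}.\qedhere
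\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
For $F=t^{-n/2}(1+t)^n$, direct differentiation gives
\[
\partial^2(F\kappa_j)=F\Big(\kappa_{j+2}+ny\kappa_{j+1}+\frac{n^2}4\kappa_j-n(n-1)\kappa_2\kappa_j\Big).
\]
Take the coefficient of $t^{k-n/2}$. Since $\br{\kappa_j}=0$, we obtain
\[
n(n-1)\br{\kappa_2\kappa_j}=\br{\kappa_{j+2}}+n\br{y\kappa_{j+1}}.
\]
Suppose that $\theta\ge1/r_j$, and put $r=n/(1+(n-1)\theta)$. Then $0<r<r_j$, and the hypotheses become
\[
\br{\kappa_j}=\br{\kappa_{j+2}+ry\kappa_{j+1}}=0.
\]

For real $(\alpha,\beta)\ne(0,0)$, consider
\[
H(t)=(1+t)^n\big(\alpha(\kappa_{j+2}+ry\kappa_{j+1})+\beta\kappa_j\big)=(1+t)^n\kappa_j\cdot(\alpha\Psi_r+\beta).
\]
This is a polynomial because $n\ge j+2$, and it satisfies $t^nH(1/t)=(-1)^jH(t)$.

We claim that $H$ has at most two non-real zeros and vanishes to order $1$ or $2$ at $t=0$. This is clear if $\alpha=0$, so let $\alpha\neq0$. By \eqref{partial}, Lemma~\ref{euler} and the inequality $2r<j+1$, the function $\Psi_r$ has positive derivative. It increases from $-\infty$ to $+\infty$ on each interval into which its poles divide the real line. There are as many such intervals as the degree of $\Psi_r$, and the poles are positive. So the zeros $x$ of $\alpha\Psi_r+\beta$ are real and simple, and at most one is negative. Since $t$ is real when $x=y^2\ge0$, and $t=0$ corresponds to $y=-1$, the claim follows.

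The coefficient of $t^k$ in $H$ is zero. Choose $(\alpha,\beta)$ so that the coefficient of $t^{k-1}$ is zero as well. If $k=2$, this contradicts the bound on the order at $t=0$. If $k\ge3$, the lowest term of $H$ has degree less than $k-1$. By symmetry, the coefficients in the four degrees
\[
k-1<k<n-k<n-k+1
\]
vanish and lie between the lowest and highest terms. They belong either to two runs of length at least $2$ or to one run of length at least $4$. By de Gua's rule, $H$ has at least four non-real zeros, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{galois}}\label{proofgalois}

As in Rajan \cite{Raj05} and Hui--Lee \cite[\S4.2]{HL24}, we compare two representations through the monodromy group of their direct sum.

\begin{proof}[Proof of Theorem~\ref{galois}]
The group $\bH$ is reductive. By strong irreducibility, its identity component acts irreducibly on the spaces $V$ and $W$ of $\rho$ and $\rho'$, and hence so does $\bH^{\der}$. Identify $\overline\Q_\ell$ with $\C$ and apply Theorem~\ref{main} to $\operatorname{Lie}\bH^{\der}$.

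In case (a), the space $\operatorname{Hom}_{\bH^{\der}}(V,W)$ is a line. The group $\bH$ acts on it by a character $\chi$, and $\rho'\cong\rho\otimes\chi$. Comparing the determinants of $\wedge^k\rho$ and $\wedge^k\rho'$ shows that $\chi$ has finite order. In cases (b) and (d), the line $\operatorname{Hom}_{\bH^{\der}}(V^\vee,W)$ gives (ii) in the same way. Case (c) is (iii).
\end{proof}

To pass from a twist at one prime to a twist of automorphic representations, we follow \cite[\S3.2]{HL24} and use a special case of a theorem of B\"ockle--Hui.

\begin{theorem}[{\cite[Theorem 1.2]{BH24}}]\label{BH}
Let $\varrho$ be a semisimple $\ell$-adic representation of $\Gal_K$, unramified almost everywhere, whose Frobenius characteristic polynomials at almost all places have coefficients in a fixed number field. Then each one-dimensional subrepresentation of $\varrho$ is locally algebraic, and so corresponds to an algebraic Hecke character.
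\end{theorem}

\begin{proof}[Proof of Corollary~\ref{auto}]
Put $\rho=\rho_{\pi,\iota}$ and $\rho'=\rho_{\pi',\iota}$. Their Frobenius characteristic polynomials at almost all places are those of the Satake parameters, up to the same normalization, and have coefficients in a number field. By (a) and the Chebotarev density theorem, $\wedge^k\rho\cong\wedge^k\rho'$. So Theorem~\ref{galois} applies.

In case (i), the character $\chi$ corresponds to a Hecke character of finite order. In case (ii), it is a subrepresentation of $\rho\otimes\rho'$, so it corresponds to an algebraic Hecke character by Theorem~\ref{BH}. Thus $\pi'$ agrees at almost all places with a twist of $\pi$ or of $\pi^\vee$, respectively. Strong multiplicity one \cite{JS81} completes the proof.
\end{proof}

\begin{remark}
Suppose that $\pi$ and $\pi'$ are polarized, and that each is a twist of the Steinberg representation at some finite place. Take $\ell$ prime to those places. By local-global compatibility \cite[Theorem 2.1.1]{BLGGT14}, each monodromy group contains a unipotent element with a single Jordan block. Hence hypothesis (b) of Corollary~\ref{auto} holds. The representations in Theorem~\ref{main}(c) and (d) admit no such element, since even the principal $\mathfrak{sl}_2$ acts reducibly on them. So hypothesis (a) alone implies that $\pi'$ is a twist of $\pi$, or that $n=2k$ and $\pi'$ is a twist of $\pi^\vee$.
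\end{remark}

\end{document}
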